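\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\pure}{pure}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rH}{\widetilde{H}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{On the number of obstructions to shellability\\
and sequential Cohen-Macaulayness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An obstruction to a property of simplicial complexes is a complex that fails the property although all its proper restrictions have it. Wachs conjectured that there are only finitely many obstructions to shellability in each dimension, and proved this for dimensions $\le 2$. We show that the conjecture is false in every dimension $d\ge 7$. We also show that it is true in dimension $3$, where the obstructions to shellability are exactly the obstructions to sequential Cohen-Macaulayness. In contrast, there are finitely many obstructions to sequential Cohen-Macaulayness in every dimension $d$: they have at most $(d^2+5d+2)/2$ vertices. Hence the two sets of obstructions differ for all $d\ge7$, which answers a question of Hachimori and Kashiwabara.
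\end{abstract}

\section{Introduction}

All simplicial complexes in this paper are finite and abstract, and they need not be pure. We write $V(\Gamma)$ for the vertex set of a complex $\Gamma$, and $\Gamma[W]$ for its \textit{restriction} to $W$, which consists of the faces contained in $W$. The \textit{link} $\link_\Gamma(\tau)$ consists of the faces $\eta$ disjoint from $\tau$ with $\eta\cup\tau\in\Gamma$. The subcomplex generated by the $i$-dimensional faces is denoted by $\pure_i(\Gamma)$. We abbreviate $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$, and write $xy$ and $xyz$ for edges and triangles.

An ordering of the facets is a \textit{shelling} if each facet $F$ after the first meets the complex generated by the earlier facets in a pure complex of dimension $\dim F-1$. Equivalently, among the subsets of $F$ lying in no earlier facet there is a unique minimal one, the \textit{minimal new face} of $F$; see \cite{BW1}. A pure complex is \textit{Cohen-Macaulay} if the reduced integral homology of each link, including the link of $\emptyset$, vanishes below the dimension of that link. A complex is \textit{sequentially Cohen-Macaulay} if all its subcomplexes $\pure_i(\Gamma)$ are Cohen-Macaulay \cite{D}.

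Let $\mathcal P$ be a property of complexes. A complex is \textit{hereditary-$\mathcal P$} if all its restrictions, itself included, have $\mathcal P$. It is an \textit{obstruction to $\mathcal P$} if it is the only one of its restrictions that fails $\mathcal P$. The following is known in low dimensions.

\begin{thm}\label{thm:known}\mbox{}
\begin{enumerate}
\item {\rm(Wachs \cite{W1})} An obstruction to shellability of dimension $\le2$ has at most $7$ vertices.
\item {\rm(Hachimori and Kashiwabara \cite{HK1})} In dimensions $\le2$, shellability, partitionability and sequential Cohen-Macaulayness have the same obstructions.
\end{enumerate}
\end{thm}

Hachimori and Kashiwabara obtained (ii) from a complete list of these obstructions. They proved the same coincidence for flag complexes, using Woodroofe's classification \cite{Wo1}. Wachs asked in \cite{W1} whether the number of obstructions to shellability is finite in each dimension, and she conjectured in \cite[Conjecture~3.1.15]{W2} that it is. Section~4 of \cite{HK1} asks the same for the other two properties, and asks whether (ii) holds in all dimensions. Further work on these problems appears in \cite{HK2,Wo2}. As far as we know, they have remained open in each dimension $\ge3$. Our results are as follows.

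\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item For each $d\ge7$ there are infinitely many $d$-dimensional obstructions to shellability. All but finitely many of them are sequentially Cohen-Macaulay.
\item In dimensions $\le3$, shellability and sequential Cohen-Macaulayness have the same obstructions, and each of these has at most $13$ vertices.
\item A $d$-dimensional obstruction to sequential Cohen-Macaulayness has at most $(d^2+5d+2)/2$ vertices.
\end{enumerate}
\end{thm}

Thus Wachs's conjecture is false, and so is the extension of Theorem~\ref{thm:known}\,(ii) to all dimensions. We do not settle the dimensions $4$, $5$ and $6$ for shellability, nor the finiteness question for partitionability.

Section~\ref{sec:three} proves the coincidence in dimension $3$, without a classification. Section~\ref{sec:scm} proves the bound (iii). Section~\ref{sec:high} constructs the infinite families, and the construction can be read independently of the other proofs.

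\section{3-dimensional obstructions to shellability}\label{sec:three}

We begin with the standard facts that we use.

\begin{prop}\label{prop:basic}
Let $\Gamma$ be shellable.
\begin{enumerate}
\item Every link of $\Gamma$ is shellable {\rm\cite[Proposition~10.14]{BW2}}.
\item $\Gamma$ has a shelling in which the dimensions weakly decrease {\rm\cite[Lemma~2.6]{BW1}}.
\item Each $\pure_i(\Gamma)$ is shellable {\rm\cite[Theorem~2.9]{BW1}}. In particular, $\Gamma$ is sequentially Cohen-Macaulay.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Proposition~11.7]{B}}]
A Cohen-Macaulay complex is strongly connected: any two facets are joined by a sequence of facets in which consecutive terms differ in one vertex.
\end{prop}

It is convenient to treat one dimension at a time. For a family $H$ of $k$-sets, let $\gen H$ be the complex it generates, $V(H)$ its union, and $H[W]$ the family of its members contained in $W$. A shelling of $H$ means a shelling of $\gen H$. Call $H$ a \textit{CM family} if $\gen{H[W]}$ is Cohen-Macaulay whenever $H[W]\ne\emptyset$. In a hereditary-sequentially Cohen-Macaulay complex, the faces of any fixed size form a CM family.

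For a vertex $v$ of a CM family $H$, put
\[
L=\{F-v: v\in F\in H\},\qquad D=\{F\in H: v\notin F\},\qquad A=L\cap\gen D .
\]
Both $L$ and $D$ are CM families. The main theorem of this section is the following.

\begin{thm}\label{thm:three}
A complex of dimension $\le3$ is hereditary-shellable if and only if it is hereditary-sequentially Cohen-Macaulay. Hence the two properties have the same obstructions in dimensions $\le3$.
\end{thm}

We prove it through four lemmas. The first two are general forms of the argument that Wachs used in dimension $2$ \cite[Theorem~3]{W1}.

\begin{lemma}\label{lemma:meet}
Let $H$ be a CM family of $k$-sets, and suppose that $L$ and $D$ are nonempty. Then $\gen L\cap\gen D=\gen A$, and this complex is Cohen-Macaulay of dimension $k-2$.
\end{lemma}
\begin{proof}
Let $I=\gen L\cap\gen D$ and $\sigma\in I$. The link of $\sigma$ in $\gen H$ is the union of its link in $\gen D$ and the cone over its link in $\gen L$. These two meet in $\link_I(\sigma)$. The Mayer-Vietoris sequence contains
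\[
\rH_{i+1}(\link_{\gen H}(\sigma))\to\rH_i(\link_I(\sigma))\to\rH_i(\link_{\gen D}(\sigma)),
\]
and the outer terms vanish for $i<k-2-|\sigma|$. Taking $i=-1$ shows that every facet of $I$ has $k-1$ vertices, so $I=\gen A$. The other values of $i$ show that $I$ is Cohen-Macaulay.
\end{proof}

\begin{lemma}\label{lemma:glue}
In the situation of Lemma~\ref{lemma:meet}, suppose that $D$ is shellable and that $L$ has a shelling beginning with the members of $A$. Then $H$ is shellable.
\end{lemma}
\begin{proof}
Shell $D$, and then list the sets $T+v$, $T\in L$, in the given order. Let $R(T)$ be the minimal new face of $T$ in $L$. If $T\in A$, the minimal new face of $T+v$ is $R(T)+v$. If $T\notin A$ it is $R(T)$, because every subset of $T$ in $\gen D$ belongs to $\gen A$.
\end{proof}

The next lemma is essentially the extendability theorem of Hachimori and Kashiwabara \cite{HK2}. We include a proof.

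\begin{lemma}\label{lemma:extend}
Let $L$ be a CM family of triangles. Every shelling of a subfamily of $L$ extends to a shelling of $L$.
\end{lemma}
\begin{proof}
Extend the shelling as far as possible, and let $S$ be the resulting family. Then $S$ contains every triangle of $L$ that has two edges in $\gen S$. It also contains every triangle of $L$ that has an edge in $\gen S$, once we know that $L[V(S)]\subseteq S$, since a triangle with a new vertex opposite an old edge could be appended. Strong connectivity then gives $S=L$.

We show by induction that $L[W]\subseteq S$ for the vertex set $W$ of each initial segment. This is clear for the first triangle. Suppose that it holds for $W$, and that the next new vertex $y$ enters with the triangle $e+y$. Let $G$ be the link of $y$ in $\gen{L[W+y]}$. By Lemma~\ref{lemma:meet}, $G\cap\gen{L[W]}$ is a connected graph. It contains $e$ and all vertices of $G$. Walking along this graph from $e$, we find that $yx\in\gen S$ for every vertex $x$ of $G$. Hence all triangles of $L[W+y]$ belong to $S$.
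\end{proof}

The new point in dimension $3$ is that $A$ need not be a CM family, so Lemma~\ref{lemma:extend} does not apply to it.

\begin{lemma}\label{lemma:key}
Let $H$ be a CM family of $4$-sets, and suppose that $L$ and $D$ are nonempty. Then $A$ is shellable.
\end{lemma}
\begin{proof}
For a set $W$ not containing $v$, put $A(W)=L[W]\cap\gen{D[W]}$. Let $W_4$ be a member of $D$ containing a triangle of $A$. Since $D$ is strongly connected, there are sets $W_4\subset W_5\subset\dots\subset W_n=V(D)$ with $|W_i|=i$, each a union of members of $D$. For $W\supseteq W_4$, Lemma~\ref{lemma:meet} applied to $H[W+v]$ shows that
\begin{equation}\label{eq:meet}
\gen{A(W)}=\gen{L[W]}\cap\gen{D[W]}
\end{equation}
is Cohen-Macaulay of dimension $2$. In particular, $A(W_i)$ and $L[W_i]$ have the same vertex set, which we call $N_i$.

The family $A(W_4)$ is shellable and $A(W_n)=A$. So it suffices to extend a shelling of $A(W_p)$ to one of $A(W_p+u)$, where $W_{p+1}=W_p+u$. We do this in stages $i=4,\dots,p$. Put $A_i=A(W_i+u)$. At stage $i$, a face of $\gen{A_i}$ is \textit{relevant} if it lies in $N_i+u$. A triangle of $A_i$ that avoids $u$ belongs to $L[W_i]$, so it is relevant. During stage $i$ we append relevant triangles for as long as the sequence remains a shelling. A face is \textit{present} if it lies in a triangle of the current sequence, and \textit{missing} otherwise.

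We claim that \emph{no relevant edge is missing at the end of stage $i$}. Assume this for the earlier stages, and consider the end of stage $i$. No relevant triangle has exactly one missing edge, since it could be appended. Call an edge \textit{private} if it lies in exactly one relevant triangle.

\medskip\noindent
\textit{Step 1. A relevant triangle with three missing edges has a private edge.}

If $i=4$, all triangles of $A_4$ avoiding $u$ belong to $A(W_4)$ and are present. So the triangle has the form $uxx'$, and $xx'$ is private.

Let $i>4$, and write $W=W_{i-1}$ and $W_i=W+y$. We know that:
\begin{enumerate}
\item[(a)] all edges of $\gen{A(W+y)}$ are present, since $A(W+y)\subseteq A(W_p)$;
\item[(b)] all edges of $\gen{A(W+u)}$ that lie in $N_{i-1}+u$ are present.
\end{enumerate}
A triangle of $A_i$ inside $W$ belongs to $A(W+y)$ or $A(W+u)$, and its vertices are in $N_{i-1}$. So it has no missing edge. We also have:
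\begin{enumerate}
\item[(c)] Let $x\in W\cap N_i$ and $uyx\in\gen{D[W+u+y]}$. Suppose that each of $ux$ and $yx$ lies in a triangle of $A_i$ other than $uyx$. Then $ux$ or $yx$ is present.
\end{enumerate}
Indeed, if $x\notin N_{i-1}$, then a triangle of $A(W+y)$ through $x$ must contain $y$, and (a) applies. Suppose that $x\in N_{i-1}$. The link of $x$ in $\gen{D[W+u+y]}$ is strongly connected. It has a triangle containing both $u$ and $y$, and one containing neither. So it has a triangle containing exactly one of them. If this one is $u$, then $ux\in\gen{D[W+u]}$, while $ux\in\gen{L[W+u]}$ by hypothesis. So $ux$ is present by \eqref{eq:meet} and (b). If it is $y$, then $yx$ is present by \eqref{eq:meet} and (a). This proves (c).

Now let $T$ be a relevant triangle with three missing edges. If $T=uyx$, then $ux$ or $yx$ is private by (c). Otherwise $T$ is $uxx'$ or $yxx'$ with $x,x'\in W$. Suppose that $xx'$ is not private. Then both $uxx'$ and $yxx'$ are relevant triangles. By (a), $yxx'\notin A(W+y)$, and therefore $\{u,y,x,x'\}\in D$. By (c), each of $x$ and $x'$ is joined to $u$ or $y$ by a present edge. These two edges are not in $T$, so they are in the other triangle. That triangle then has exactly one missing edge, a contradiction.

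\medskip\noindent
\textit{Step 2. Proof of the claim.}

Define a $1$-cochain $f$ of $\gen{A_i}$ over $\mathbb F_2$ as follows. On relevant edges, put $f=1$ if the edge is missing and $f=0$ if it is present. Then, in each relevant triangle with three missing edges, reset $f$ to $0$ on one private edge. Each remaining triangle has the form $uzx$ with $z\in W_i\setminus N_i$, and there we put $f(uz)=0$ and $f(zx)=f(ux)$. The values of $f$ on every triangle add up to $0$. Since $\gen{A_i}$ is Cohen-Macaulay of dimension $2$, we have $f=\delta g$ for some function $g$ on the vertices. The edges of $\gen{A(W_i)}$ are present and connect $N_i$, so $g$ is constant on $N_i$.

Suppose that $u$ is a vertex of $A_i$ but is missing. By strong connectivity, some edge $e\subseteq N_i$ lies both in $e+u\in A_i$ and in a triangle of $A_i$ avoiding $u$. It is missing, since otherwise $e+u$ could be appended. It is not private, so $f(e)=1$. This is impossible, as $g$ is constant on $N_i$.

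So if $u$ is a vertex of $A_i$, it is joined to $N_i$ by a present relevant edge. Hence $g$ is constant on all relevant vertices, and $f$ vanishes on all relevant edges. On the other hand, if some relevant edge were missing, then $f$ would be $1$ either on that edge or, if it was reset, on the other two edges of its triangle. This proves the claim.

\medskip
After stage $p$, all relevant triangles of $A_p$ have been appended. The others contain $u$ and correspond to edges of the link of $u$, which is a connected graph. Append them so that each has the form $uxz$ with $ux$ already present. A vertex outside $N_p+u$ is present only if its edge to $u$ is. So at each step either $z$ is a new vertex, or $xz$ is the only missing edge. Both are shelling steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first show that every nonempty CM family $H$ of $4$-sets is shellable, by induction on the number of vertices. Choose a vertex $v$. If $D$ is empty, then $\gen H$ is a cone over $\gen L$, which is shellable by Lemma~\ref{lemma:extend}. Otherwise $D$ is shellable by induction, and $A$ is shellable by Lemma~\ref{lemma:key}. The shelling of $A$ extends to $L$ by Lemma~\ref{lemma:extend}, and Lemma~\ref{lemma:glue} applies.

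Now let $\Gamma$ be hereditary-sequentially Cohen-Macaulay of dimension $\le3$. Shell its $3$-dimensional facets, if there are any. The triangles that they contain form a shellable family by Proposition~\ref{prop:basic}. By Lemma~\ref{lemma:extend}, a shelling of this family extends to all triangles of $\Gamma$. The added triangles are the $2$-dimensional facets, and in this order they continue our shelling. Since $\pure_1(\Gamma)$ is connected, we can go on with the $1$-dimensional facets, and end with the isolated vertices. The same applies to all restrictions of $\Gamma$. The converse follows from Proposition~\ref{prop:basic}.
\end{proof}

\section{Obstructions to sequential Cohen-Macaulayness}\label{sec:scm}

Sequential Cohen-Macaulayness can be tested on restrictions of bounded size in every dimension. The proof uses the method of acyclic carriers \cite[\S13]{M}.

\begin{thm}\label{thm:scm}
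A $d$-dimensional obstruction to sequential Cohen-Macaulayness has at most $(d^2+5d+2)/2$ vertices.
\end{thm}
\begin{proof}
Put $b(l)=2l-1+\binom l2$, so that the bound is $b(d+1)$. Let $\Gamma$ be an obstruction of dimension $d$ with more than $b(d+1)$ vertices. Some $\pure_i(\Gamma)$ has a face $\tau$ whose link has nonzero reduced homology below its dimension. Let $L$ be the family of facets of this link and $l=i+1-|\tau|$ their size. Then $\rH_j(\gen L)\ne0$ for some $j$ with $0\le j\le l-2$.

Let $W$ be a union of members of $L$, nonempty and with $|W|\le b(l)$. Since $|\tau|+b(l)\le b(d+1)$, the restriction $\Gamma[\tau\cup W]$ is proper. The complex $\gen{L[W]}$ is the link of $\tau$ in $\pure_i(\Gamma[\tau\cup W])$. So its reduced homology vanishes in degrees $\le l-2$.

Let $\Sigma$ be the $(l-2)$-skeleton of $\gen L$. Fix $F_0\in L$, and for each nonempty $\sigma\in\Sigma$ choose $F_\sigma\in L$ containing $\sigma$. For a simplex $s=(\sigma_0\subset\dots\subset\sigma_p)$ of the barycentric subdivision $\Sigma'$, put
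\[
W(s)=F_0\cup F_{\sigma_0}\cup\dots\cup F_{\sigma_p}.
\]
The sizes $|\sigma_q|$ are distinct and lie between $1$ and $l-1$. Hence
\[
|W(s)|\le |F_0|+|\sigma_p|+\sum_{q}(l-|\sigma_q|)\le l+(l-1)+\binom l2=b(l).
\]
Thus $s\mapsto\gen{L[W(s)]}$ is an inclusion-preserving carrier, and its values have no reduced homology in degrees $\le\dim\Sigma'$.

Consider two simplicial maps $\Sigma'\to\gen L$. The first sends each $\sigma$ to one of its vertices, and the second is constant at a vertex of $F_0$. Both are carried by this carrier. So they are chain homotopic, as the inductive construction of the homotopy on a $p$-simplex needs only that $\rH_p$ of its carrier vanishes. But the first map is surjective on $\rH_j$, and the second is zero on $\rH_j$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:scm}
A $d$-dimensional obstruction to shellability with more than $(d^2+5d+2)/2$ vertices is sequentially Cohen-Macaulay. An obstruction to shellability of dimension $\le3$ has at most $13$ vertices.
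\end{cor}
\begin{proof}
By Proposition~\ref{prop:basic}, an obstruction to shellability that is not sequentially Cohen-Macaulay is an obstruction to the latter property. Apply Theorems~\ref{thm:scm} and~\ref{thm:three}.
\end{proof}

\section{Infinitely many obstructions in higher dimensions}\label{sec:high}

We use the following criterion of Wachs.

\begin{prop}[{\cite[Lemma~6]{W1}}]\label{prop:shed}
Let $v$ be a vertex of a complex $\Delta$. Suppose that $\link_\Delta(v)$ and $\Delta[V(\Delta)-v]$ are shellable and have no facet in common. Then $\Delta$ is shellable.
\end{prop}

Fix $m\ge5$. The vertex set is a disjoint union of \textit{layers} $X_j$, indexed by $j\in\mathbb Z/m\mathbb Z$, where
\[
X_j=P_j\cup Q_j,\qquad |P_j|=2,\qquad |Q_j|=3,\qquad P_j\cap Q_j=\emptyset .
\]
A \textit{mixed triple} of $X_j$ is a $3$-subset of $X_j$ other than $Q_j$. A set $F$ is \textit{heavy at $j$} if $|F\cap X_j|\ge3$, and it is \textit{light} if it is heavy nowhere. The light sets are the independent sets of a matroid.

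\begin{defn}
The complex $\Gamma_m$ consists of all sets with at most $6$ vertices, together with the following \textit{large} faces.
\begin{enumerate}
\item[(L)] The light sets with $7$ or $8$ vertices.
\item[(A)] The $7$-sets $F$ that are not light and satisfy, for each $j$ at which $F$ is heavy,
\[
|F\cap X_j|=3,\qquad F\cap P_{j-1}\ne\emptyset,\qquad |F\cap X_{j-2}|\le1 .
\]
\item[(B$_j$)] The $8$-sets $F$ that are heavy only at $j$ and satisfy
\[
F\cap X_j=Q_j,\qquad F\cap X_{j-1}=P_{j-1},\qquad |F\cap X_{j-2}|\le1 .
\]
\item[(C$_j$)] The sets $\tau\cup\beta$, where $\tau$ is a mixed triple of $X_j$, $\beta\subseteq Q_{j-1}\cup P_{j-2}$ and $|\beta|\ge4$.
\end{enumerate}
\end{defn}

Removing a vertex from an $8$-set in this list gives a set of type L, A or C$_j$. So $\Gamma_m$ is a simplicial complex of dimension $7$. A large face has at most three vertices in each layer. A face of type A is either heavy at just one layer, or it has three vertices in each of $X_j$ and $X_{j-1}$ and one in $P_{j-2}$ for some $j$. In the second case we call it \textit{double at $j$}.

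\begin{thm}\label{thm:high}
Every nonshellable restriction of $\Gamma_m$ has at least $3m/2$ vertices, and $\Gamma_m$ itself is nonshellable. Consequently, for each $d\ge7$ there are $d$-dimensional obstructions to shellability with arbitrarily many vertices.
\end{thm}

The idea is that a shelling cannot get past the first facet through a mixed triple of $X_j$ until it has done so for a mixed triple of $X_{j-1}$. These requirements are contradictory only when they go around the whole cycle of layers. Partial shellings that cannot be continued also underlie the recent disproof of Simon's conjecture by Bolognini and Sentinelli \cite{BS}. We do not use their construction.

\begin{lemma}\label{lemma:nonshell}
$\Gamma_m$ is not shellable.
\end{lemma}
\begin{proof}
A large face containing a mixed triple $\tau\subseteq X_j$ has type A or C$_j$. The only such face with $8$ vertices is $G_\tau=\tau\cup Q_{j-1}\cup P_{j-2}$, and it misses $P_{j-1}$. So the faces of type A containing $\tau$ are facets, and such faces exist.

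Suppose that there is a shelling, which we may take in weakly decreasing dimension. Let $F$ be the first facet of type A that contains a mixed triple. Let $\tau\subseteq X_j$ be any mixed triple in $F$. Then $G_\tau$ is the only facet before $F$ that contains $\tau$. By the shelling condition, $\tau$ lies in a $6$-subset of $F$ contained in an earlier facet, so $|F\cap G_\tau|=6$. Thus $F$ has three vertices in $Q_{j-1}\cup P_{j-2}$. Being of type A, it has at most one vertex in $P_{j-2}$ and at least one in $P_{j-1}$. Therefore $F$ contains a mixed triple of $X_{j-1}$. The same argument applied to this triple gives a mixed triple of $X_{j-2}$ in $F$, contradicting $|F|=7$.
\end{proof}

\begin{lemma}\label{lemma:local}
Suppose that some two consecutive layers contain at most two vertices of $W$ each. Then $\Gamma_m[W]$ is shellable.
\end{lemma}
\begin{proof}
We show that the link of every face $K$ of $\Gamma_m[W]$ is shellable, by induction on $|W\setminus K|$. If $W\in\Gamma_m$, the link is a simplex. So assume that $W\notin\Gamma_m$.

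For a face $F\subseteq W$ and a vertex $v\in F$, an \textit{exchange} is a vertex $u\in W\setminus F$ with $F-v+u\in\Gamma_m$. A face with at most $6$ vertices always has one. Call a large face $F$ \textit{admissible} if $K\subseteq F\subseteq W$. Call $v\in W\setminus K$ \textit{good} if every admissible face containing $v$ has an exchange for $v$. It suffices to find a good vertex $v$. Indeed, if $K+v\in\Gamma_m$, then Proposition~\ref{prop:shed} applies to $v$ in the link of $K$, by induction. If not, we may simply replace $W$ by $W-v$.

Put $W_i=W\cap X_i$, and call the layer $X_i$ \textit{big} if $|W_i|\ge3$. If there is no admissible face, or no big layer, every vertex of $W\setminus K$ is good. So assume that both exist. By hypothesis we can choose $j$ so that
\[
X_j \text{ is big, while } X_{j+1} \text{ and } X_{j+2} \text{ are not.}
\]
The layers other than $X_j,X_{j-1},X_{j-2}$, and the vertices of $W$ in them, are called \textit{outer}. If $W_i\not\subseteq K$, a \textit{standard vertex} of $W_i$ is a vertex of $W_i\setminus K$, taken in $Q_i$ if possible. We use three rules, in which $F$ is an admissible face containing $v$.

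\begin{enumerate}
\item[(E1)] Let $v$ be a standard vertex of $W_i$. If $F$ is not of type B$_i$ or C$_{i+1}$, then every $u\in W_i\setminus F$ is an exchange.
\item[(E2)] Let $v\in W_j$. If $F$ is not of type B$_j$ or C$_j$, then every $u\in W_j\setminus F$ is an exchange.
\item[(E3)] Let $v\in W_j$. If $F$ is of type C$_j$ or double at $j$, then every outer vertex $u$ is an exchange.
\end{enumerate}

For (E1), if $v\in P_i$ then $u\in P_i$, and the transposition of $u$ and $v$ is an automorphism of $\Gamma_m$. If $v\in Q_i$, the exchange keeps the number of vertices in each layer and keeps $F\cap P_i$. This preserves every type except B$_i$ and C$_{i+1}$. Rule (E2) holds because no subset of $W$ is heavy at $j+1$ or $j+2$, so the other types do not distinguish $P_j$ from $Q_j$. In (E3), the set $F-v+u$ is contained in a face of type B$_{j-1}$ in the first case, and is of type A in the second.

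By (E1) we are done unless the following holds, so we assume it.
\begin{enumerate}
\item[(R)] For each $i$, some admissible face contains $W_i$ or is of type B$_i$ or C$_{i+1}$.
\end{enumerate}

\noindent
\textit{Case 1: $|W_j|\ge4$.}
By (R) there is an admissible face $G$ of type B$_j$. Take $v\in W\cap P_j$. It lies in no face of type B$_j$, and in particular not in $K$. Since $G$ has an outer vertex, $v$ is good by (E2) and (E3).

\medskip
From now on $|W_j|=3$.

\medskip\noindent
\textit{Case 2: there is no outer vertex.}
Then every admissible face is of type C$_j$, or is of type A and heavy at $j-1$ but not at $j-2$. So $|W_{j-2}|\le2$ by (R). If $|W_{j-1}|\le3$, then $|W|=8$ and some admissible face has the form $W-v$. This $v$ is good, since every admissible face containing $v$ can be exchanged to $W-v$.

If $|W_{j-1}|\ge4$, then (R) gives an admissible face of type C$_j$. Thus $W_j$ is a mixed triple and $K\cap P_{j-1}=\emptyset$. Take $v\in W\cap P_{j-1}$. An admissible face $F$ containing $v$ is of type A. For $u\in W_{j-1}\setminus F$, the set $F-v+u$ is again of type A unless it contains $W_j\cup Q_{j-1}$, and then it is of type C$_j$. So $v$ is good.

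\medskip
From now on there is an outer vertex. The next case is one to which the last two will be reduced.

\medskip\noindent
\textit{Case 3: there is an admissible face $G$ of type {\rm B}$_j$, and a big layer $X_i\ne X_j$ such that $|W_{i-1}|\le1$ and either $i=j-1$ or $X_{i+1}$ is not big.}
Here $W_j=Q_j$, and no admissible face is of type B$_i$, C$_i$ or C$_{i+1}$. As $G$ is not heavy at $i$, there is a standard vertex $v$ of $W_i$. By (E1) we need only consider an admissible face $F\supseteq W_i$, which must be of type A.

If $F$ is heavy only at $i$, then $F-v$ is a light $6$-set. Since $G$ contains a light $7$-set, matroid augmentation gives an exchange. Otherwise $i=j-1$ and $F$ is double at $j$. Then $W_i$ consists of $P_i$ and one vertex of $Q_i$. This vertex is not in $G$, so it is $v$. For any outer $u$, the set $F-v+u$ is of type A. So $v$ is good.

\medskip\noindent
\textit{Case 4: $W_j\not\subseteq K$.}
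Take $v\in W_j\setminus K$. By (E2) and (E3), $v$ is good unless some admissible face $F\supseteq W_j$ has no exchange, where $F$ is of type A or B$_j$ and heavy only at $j$. Suppose that there is such an $F$. Then $F-v$ is a maximal light subset of $W$, so
\[
|F\cap X_l|=\min(2,|W_l|)\qquad\text{for all } l\ne j .
\]
In particular $|W_{j-2}|\le1$. Since $F\ne W$, there is a big layer $X_i\ne X_j$, and it is $X_{j-1}$ or outer. If it is outer, then $X_{i-1}$ is outer too, because $i\ne j+1$. As $F$ has at most three outer vertices, we then get $|W_{i-1}|\le1$ and $|W_{i+1}|\le1$. So in either case $|W_{i-1}|\le1$ and $W_{i-1}\subseteq F$. If $F$ is of type B$_j$, we are in Case 3.

Suppose that $F$ is of type A. No admissible face is of type B$_i$ or C$_i$, since $|W_{i-1}|\le1$. So by (R) some admissible face is of type C$_{i+1}$, or is of type A and heavy at $i$. That face meets $P_{i-1}$, and hence so does $F$. Take $u\in W_i\setminus F$. The set $F-v+u$ has three vertices in $X_i$, one in $P_{i-1}$, two in $X_j$, and one more. Since $i-2\ne j$, it is of type A. This contradicts the choice of $F$.

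\medskip\noindent
\textit{Case 5: $W_j\subseteq K$.}
Every admissible face is of type A, B$_j$ or C$_j$, and is heavy at no layer other than $j$ and $j-1$. By (R), no outer layer is big, and $W_{j-2}$ lies in an admissible face. So either $|W_{j-2}|\le1$, or $W_{j-2}=P_{j-2}$ and there is an admissible face of type C$_j$.

Suppose first that $X_{j-1}$ is big. If there is an admissible face of type B$_j$, then there is none of type C$_j$, and we are in Case 3 with $i=j-1$. Otherwise (R) gives an admissible face that is of type C$_j$ or double at $j$. This face has no outer vertex and contains some $y\in P_{j-2}$. Hence $W_{j-2}\subseteq P_{j-2}$, and $K$ has no outer vertex. Let $v$ be outer. An admissible face $F$ containing $v$ is of type A and heavy only at $j$. If $F\cap X_{j-2}=\emptyset$, then $y$ is an exchange. Otherwise $F$ meets $P_{j-2}$, and every $u\in W_{j-1}\setminus F$ is an exchange. So $v$ is good.

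Suppose finally that $X_{j-1}$ is not big. If there is an admissible face of type C$_j$, then $W_{j-1}\subseteq Q_{j-1}$, and all admissible faces are of that type. An outer vertex lies in none of them, so it is good. Otherwise $|W_{j-2}|\le1$. The admissible faces are then the $7$-sets between $K$ and $W$ that meet $P_{j-1}$, together with the $8$-sets between $K$ and $W$ that contain $P_{j-1}$ if $W_j=Q_j$. Take $v\in W\setminus K$, outside $P_{j-1}$ if possible. For an admissible $F$ containing $v$, every $u\in W\setminus F$ is an exchange. So $v$ is good.
\end{proof}

\begin{lemma}\label{lemma:lift}
If there is a $d$-dimensional obstruction to shellability with $n$ vertices, then there is a $(d+1)$-dimensional one with $n+1$ vertices.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the given obstruction and $v$ a new vertex. Let $\Delta$ consist of the cone over $\Gamma$ with apex $v$ and all subsets of $V(\Gamma)$ with at most $d+2$ elements. Then $\dim\Delta=d+1$, and $\Delta$ is nonshellable because $\link_\Delta(v)=\Gamma$. The restrictions that omit $v$ are skeletons of simplices, so they are shellable. Let $W\subsetneq V(\Gamma)$. If $W\in\Gamma$, then $\Delta[W+v]$ is a simplex. Otherwise no face of $\Gamma[W]$ is a facet of $\Delta[W]$, and $\Delta[W+v]$ is shellable by Proposition~\ref{prop:shed}.
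\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
If $\Gamma_m[W]$ is nonshellable, then by Lemma~\ref{lemma:local} any two consecutive layers together contain at least three vertices of $W$. So $|W|\ge3m/2$. By Lemma~\ref{lemma:nonshell} such a set $W$ exists, and a minimal one gives an obstruction of dimension at most $7$. Lemma~\ref{lemma:lift} raises its dimension to any $d\ge7$, and $m$ is arbitrary.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:three}, \ref{thm:scm} and~\ref{thm:high} and Corollary~\ref{cor:scm}.

By Lemma~\ref{lemma:lift}, there is a threshold $d_0$ such that the number of $d$-dimensional obstructions to shellability is finite exactly when $d<d_0$. We have shown that $4\le d_0\le7$. Two questions remain.

\begin{question}
What is the value of $d_0$?
\end{question}

\begin{question}
Is the number of obstructions to partitionability finite in each dimension?
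\end{question}

\end{document}
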